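\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\sF}{\mathscr F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bV}{\overline V}
\newcommand{\bZ}{\overline Z}
\newcommand{\bR}{\overline R}
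\newcommand{\bPi}{\overline\Pi}

\title{Vertex operators and the master identity\\ of $E_{11}$ exceptional field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $E_{11}$ exceptional field theory of Bossard, Kleinschmidt and Sezgin rests on two unproved assumptions: that the field strengths lie in a module with a non-degenerate $K(E_{11})$-invariant symmetric form, and that their structure constants satisfy the so-called master identity. We construct a module and structure constants with both properties, at all levels, from normally ordered products in a module for the vertex algebra of the root lattice. This gives a gauge-invariant duality equation and pseudo-Lagrangian without any assumptions, for $E_{11}$ and for the very extension of any simple Lie algebra of type $A$, $D$ or $E$. For $E_{11}$ we show that the module is determined by its four-form and seven-form components together with one of the identities. On the eleven-dimensional section, every other component of the duality equation can be solved for the constrained fields.
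\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

West proposed in \cite{West1,West2} that eleven-dimensional supergravity can be written with manifest symmetry under the Kac--Moody algebra $E_{11}$. Similar proposals relate pure gravity and the bosonic string to other very-extended algebras \cite{West1,LW,GOW}. A formulation with gauge-invariant field equations, $E_{11}$ exceptional field theory, was given by Bossard, Kleinschmidt and Sezgin \cite{BKS1,BKS2}. It has remained conditional, because some of the tensors in its equations have not been shown to exist.

The theory is built from a few $E_{11}$-modules. The derivatives $\partial_M$ are associated to the irreducible highest weight module $V=R(\Lambda_1)$. The currents combine with constrained fields into objects $J_M{}^{\widehat\alpha}$, where $\widehat\alpha=(\alpha,\tilde\alpha)$ labels an indecomposable extension of the adjoint module. Further constrained fields $\zeta_M{}^{\widehat\Lambda}$ are labelled by the complement of $R(2\Lambda_1)\oplus R(\Lambda_2)$ in $V\otimes V$. The field strength and the duality equation are
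\begin{align}
F^I&=C^{IM}{}_{\widehat\alpha}J_M{}^{\widehat\alpha}+C^{IM}{}_{\widehat\Lambda}\zeta_M{}^{\widehat\Lambda}\,, &
\cM_{IJ}F^J&=\Omega_{IJ}F^J\,. \label{introF}
\end{align}
Here $I$ labels a module that has neither a highest nor a lowest weight, and $\Omega$ is an invariant symplectic form. The generalised metric $\cM$ is obtained by letting the coset field act on a non-degenerate symmetric form $\eta$, invariant under the involutory subalgebra $K(E_{11})$.

The status of the three main ingredients is as follows.
\begin{enumerate}
\item[(i)] {\it The symplectic module {\rm\cite{BKPPS}}.} The tensor hierarchy algebra $\cT$, introduced for finite-dimensional algebras in \cite{Palmkvist} and for $E_{11}$ in \cite{BKPPS}, has a symplectic component $\cT_{-1}$. This is the module used in \cite{BKS1,BKS2}. It is known explicitly only at low levels, and $\cT$ does not account for all the fields $\zeta$ \cite{BBO}.
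\item[(ii)] {\it The form $\eta$ {\rm\cite{BKS2,BBO}}.} Without it, (\ref{introF}) cannot be written down. Its existence is a key assumption in \cite{BKS2}, and it is still assumed in the recent work \cite{BBO} on higher dualities.
\item[(iii)] {\it The master identity {\rm\cite{BKS1,BKS2}}.} Gauge invariance requires an identity which, up to conventions, reads
\begin{align}
\Omega_{IJ}C^{JM}{}_{\widehat\alpha}T^{\widehat\alpha N}{}_Q
=\overline C_{IQ}{}^{\tilde\beta}\,\Pi_{\tilde\beta}{}^{MN}+\overline C_{IQ}{}^{\widehat\Lambda}\,\Pi_{\widehat\Lambda}{}^{MN}\,. \label{intromaster}
\end{align}
Here $T$ extends the representation matrices of $V$, the tensors $\Pi$ are intertwiners, and the bar means that all indices are moved with $\eta$. The identity presupposes (ii). It is supported by partial checks in \cite{BKS2}, where it is the one required identity left without a complete proof.
\end{enumerate}

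The aim of this paper is to remove the assumptions (ii) and (iii). Our main result, Theorem~\ref{main}, provides a module $\sF$ and tensors $C$, $T$ and $\Pi$ such that:
\begin{itemize}
\item $\sF$ is integrable, has finite-dimensional weight spaces, and carries non-degenerate forms $\Omega$ and $\eta$ with $(\Omega^{-1}\eta)^2=1$,
\item the master identity holds at all levels, and
\item the identities needed for the contractions of two tensors $C$ with $\Omega$ and with $\eta$ hold as well.
\end{itemize}
The proof applies to the very extension of any simple Lie algebra of type $A$, $D$ or $E$. We construct $\sF$ directly, and we do not decide whether $\cT_{-1}$ itself carries a form $\eta$. The theory no longer depends on the answer. Moreover, Theorem~\ref{unique} shows that if $\cT_{-1}$ has the assumed properties, then the part of it spanned by field strengths and their duals is, modulo its radical, our module $\sF$.

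The central tool is the normally ordered product in a lattice vertex algebra. For finite-dimensional Lie algebras and suitable weights, Cederwall and Palmkvist \cite{CP1,CP2} obtained the degree $-1$ part of the tensor hierarchy algebra from products of module elements with Lie algebra elements, in an algebra that is only partly associative. Their construction does not give the modules needed in the infinite-dimensional case. We also define field strengths as such products, but we take the product in the vertex representation of a Lorentzian Kac--Moody algebra \cite{Frenkel,Borcherds}. The lattice automorphism $-1$ then provides $\eta$, and the quadratic identities come from a single commutator of modes.

The paper is organised as follows. In Section~\ref{sec2} we construct the extension of the adjoint module, and in Section~\ref{sec3} we define $\sF$ and prove the identities. In Section~\ref{sec4} we deduce gauge invariance. Section~\ref{sec5} treats the level structure and uniqueness of $\sF$ for $E_{11}$, and Section~\ref{sec6} contains some remaining questions.

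\section{From $\fg$ to $\fa$}\label{sec2}

All vector spaces are real. We use the following notation.
\begin{itemize}
\item $\fg$: the split very extension of a simple Lie algebra of type $A$, $D$ or $E$, with generators $e_i,f_i$. Node $3$ is the affine node, node $2$ is attached to it, and node $1$ is attached to node $2$. The algebra $\fg$ is simple.
\item $\kappa$: the invariant form for which the simple roots $\alpha_i$ have norm $2$. It identifies the Cartan subalgebra $\fh$ with its dual and restricts to a Lorentzian form $(-,-)$ on $\fh$.
\item $\delta$: the null root of the affine subalgebra. The first two fundamental weights are $\lambda=\Lambda_1=\frac12(\alpha_1-\delta)$ and $\Lambda_2=-\delta$. We have $(\lambda,\lambda)=\frac12$ and $(\lambda,\delta)=0$.
\item $Q=Q'\oplus\mathbb Z\,2\lambda$: the root lattice, where $Q'$ is spanned by the $\alpha_i$ with $i\geq2$. The sum is orthogonal.
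\item $\deg\beta=(\beta,\Lambda_3)$: the \textbf{degree} of a weight. The vector $\Lambda_3$ is timelike, of norm $-\frac32$. We have $\deg\lambda=-\frac12$ and $\deg\delta=1$.
\item $R(\nu)$ and $\bR(\nu)$: the irreducible modules with highest weight $\nu$ and lowest weight $-\nu$, for a dominant integral weight $\nu=\sum\nu_i\Lambda_i$.
\end{itemize}

The following standard lemma will reduce identities at all levels to computations with one or two vectors.

\begin{lemma}\label{cyclic}
{\rm(a)} If a subspace $E_0$ generates a $\fg$-module $E$, then $E_0\otimes E'$ generates $E\otimes E'$ for any $\fg$-module $E'$.

{\rm(b)} The module $R(\nu)\otimes\bR(\nu')$ is generated by the product $y$ of the highest and the lowest weight vector. The defining relations are that $y$ has weight $\nu-\nu'$ and that $f_i^{\nu_i+1}y=e_i^{\nu'_i+1}y=0$ for all $i$.
\end{lemma}

\begin{proof}
Part (a) follows by induction from $xs\otimes t=x(s\otimes t)-s\otimes xt$. By the Poincar\'e--Birkhoff--Witt theorem, the tensor product of a Verma module and an opposite Verma module is induced from the one-dimensional $\fh$-module spanned by $y$. The kernel of the map from the Verma module onto $R(\nu)$ is the sum of the Verma submodules generated by $f_i^{\nu_i+1}$ \cite[Corollary~10.4]{KacBook}, and similarly for $\bR(\nu')$. Applying the previous statement to these submodules gives (b).
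\end{proof}

\subsection{The vertex representation}

Choose a bimultiplicative map $\varepsilon:Q'\times Q'\to\{\pm1\}$ with $\varepsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. Extend it to $Q'\oplus\mathbb Z\lambda$ by ignoring the components along $\lambda$. For each momentum $\beta$ in this lattice, consider the Fock space generated from a vector $e^\beta$ by oscillators $h_{(n)}$, where $h\in\fh$ and
\begin{align*}
[h_{(m)},h'_{(n)}]=m(h,h')\delta_{m+n,0}\,,\qquad h_{(n)}e^\beta=\delta_{n,0}(h,\beta)e^\beta\quad(n\geq0)\,.
\end{align*}
Let $\sV$ and $\sW$ be the sums of these spaces over $Q$ and $Q+\lambda$, respectively. Then $\sV$ is a vertex algebra and $\sW$ is a $\sV$-module \cite{Borcherds,LL}, with vertex operators $Y(u,z)=\sum u_{(n)}z^{-n-1}$ determined by
\begin{align}
Y(e^\alpha,z)=\exp\Big(\sum_{n>0}\frac{\alpha_{(-n)}}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{\alpha_{(n)}}nz^{-n}\Big)\,c_\alpha\, z^{\alpha_{(0)}}\,,
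\qquad c_\alpha e^\beta=\varepsilon(\alpha,\beta)e^{\alpha+\beta}\,. \label{vo}
\end{align}
We identify $h\in\fh$ with $h_{(-1)}e^0$. The Virasoro operators are denoted by $L_n$, and the eigenspaces of $L_0$ by $\sV(k)$ and $\sW(k)$. A momentum $\beta$ occurs in them only if $(\beta,\beta)\leq2k$, and in the case of equality the only state is $e^\beta$. For primary states $a,b\in\sV(1)$ we have the standard formulas
\begin{align}
[L_m,a_{(n)}]&=-n\,a_{(m+n)}\,,\label{vir}\\
[a_{(1)},b_{(-1)}]&=[a_{(0)},b_{(0)}]+(a_{(1)}b)_{(-1)}\,,\label{comm}\\
a_{(0)}b+b_{(0)}a&=L_{-1}(a_{(1)}b)-\tfrac12L_{-1}^2(a_{(2)}b)+\cdots\,.\label{skew}
\end{align}

The operators $e_i=(e^{\alpha_i})_{(0)}$ and $f_i=\varepsilon(\alpha_i,\alpha_i)(e^{-\alpha_i})_{(0)}$ satisfy the Chevalley--Serre relations \cite{Frenkel,Borcherds}. They define a faithful action of $\fg$, whose weights are the momenta. This action commutes with the $L_n$, and every product $u\otimes x\mapsto u_{(n)}x$ is a homomorphism of $\fg$-modules. The bound on the momenta shows that $\sV(k)$ and $\sW(k)$ are integrable and finite-dimensional in each degree.

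Let $\theta$ be the involution of $\sV\oplus\sW$ given by $e^\beta\mapsto e^{-\beta}$ and $h_{(n)}\mapsto-h_{(n)}$. It preserves all products. Since $\varepsilon(\alpha_1,\alpha_1)=\varepsilon(\delta,\delta)=1$, it acts on $\fg$ by
\begin{align}
\theta(e_1)=f_1\,,\qquad \theta(e_i)=-f_i\quad(i\geq2)\,,\qquad\theta(h)=-h\,.
\end{align}
This is the temporal involution \cite{EH}, and $K(\fg)$ is its fixed subalgebra.

Define a non-degenerate bilinear form $B$ on $\sV\oplus\sW$, pairing opposite momenta, by
\begin{align}
B(e^\beta,e^{-\beta})=(-1)^{\lfloor(\beta,\lambda)\rfloor}\,,\qquad B(h_{(n)}x,y)=-B(x,h_{(-n)}y)\,.
\end{align}
The adjoint of $L_n$ is $L_{-n}$. We write $\Omega$ for the restriction of $B$ to $\sW$ and set $\eta(x,y)=\Omega(x,\theta y)$.

\begin{lemma}\label{forms}
The form $B$ is $\fg$-invariant. The form $\Omega$ is skew and satisfies $\Omega(\theta x,\theta y)=-\Omega(x,y)$. The form $\eta$ is symmetric and $K(\fg)$-invariant.
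\end{lemma}

\begin{proof}
Let $\alpha=\pm\alpha_i$. Taking the adjoint replaces the product of the two exponentials in (\ref{vo}) by the same product at $z^{-1}$. For the remaining factors we have
\begin{align*}
B(c_\alpha z^{\alpha_{(0)}}e^\beta,e^{-\alpha-\beta})=(-1)^{(\alpha,\lambda)}\varepsilon(\alpha,\alpha)\,z^{-2}\,B(e^\beta,c_\alpha z^{-\alpha_{(0)}}e^{-\alpha-\beta})\,,
\end{align*}
and $(-1)^{(\alpha,\lambda)}\varepsilon(\alpha,\alpha)=-1$ for every $i$. Thus the adjoint of $Y(e^\alpha,z)$ is $-z^{-2}Y(e^\alpha,z^{-1})$, and $e_i,f_i$ are skew-adjoint. For $\beta\in Q+\lambda$ the number $(\beta,\lambda)$ lies in $\frac12+\mathbb Z$, so $(-1)^{\lfloor(\beta,\lambda)\rfloor}$ is an odd function of $\beta$. This gives both statements about $\Omega$, and they imply those about $\eta$.
\end{proof}

\begin{lemma}\label{split}
For $k\leq0$, the subspaces $\sV(k)^\pm$ and $\sW(k)^\pm$ of positive and negative degree are submodules. They are direct sums of modules $\bR(\nu)$ and $R(\nu)$, respectively.
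\end{lemma}

\begin{proof}
All momenta lie in the closed solid light cone, whose two halves are distinguished by the sign of the degree. The difference of two vectors in opposite closed halves has norm at most zero, so it is never a simple root. This gives the first statement. The second follows from \cite[Theorem~10.7]{KacBook}.
\end{proof}

For dominant $\nu$, the vector $e^\nu$ generates $R(\nu)$. We set
\begin{align}
v_\pm=e^{\pm\lambda}\,,\qquad v'=f_1v_+=e^{-\lambda-\delta}\,,\qquad V=U(\fg)v_+\,,\qquad\bV=\theta V\,.
\end{align}
The modules $V$ and $\bV$ consist of primary states in $\sW(\frac14)$. They lie in degrees at most $-\frac12$ and at least $\frac12$, respectively, and they are dual under $\Omega$. Decompose
\begin{align}
V\otimes V=\Sigma\oplus Z\,,\qquad\Sigma=R(2\lambda)\oplus R(\Lambda_2)\,,\qquad \bZ=\theta Z\subset\bV\otimes\bV\,.
\end{align}
The summand $R(2\lambda)$ is symmetric and generated by $v_+\otimes v_+$. The summand $R(\Lambda_2)$ is antisymmetric. Modulo $R(2\lambda)$, each of $v_+\otimes v'$ and $v'\otimes v_+$ is a highest weight vector of it. A pair $v,w\in V$ is \textbf{on section} if $v\otimes w\in\Sigma$, and a \textbf{section} is a subspace $S\subset V$ with $S\otimes S\subset\Sigma$. Let
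\begin{align}
\Pi:V\otimes V\to U(\fg)e^{-\delta}\subset\sV(0)^-\,,\qquad\Pi(v_+,v')=e^{-\delta}\,,
\end{align}
be the homomorphism with this value that vanishes on $R(2\lambda)\oplus Z$.

\subsection{The extension of the adjoint module}

Let $\fl=U(\fg)\fh\subset\sV(1)$. It consists of primary states and is stable under $\theta$. For $x\in\fg$ we have $(xa)_{(n)}=[x,a_{(n)}]$. It follows by induction that $\pi(a)=a_{(0)}$ defines a surjective homomorphism $\pi:\fl\to\fg$, and that
\begin{align}
B(a_{(n)}y,y')=-B(y,a_{(-n)}y')\qquad(a\in\fl)\,. \label{adjoint}
\end{align}
We let $a\in\fl$ act on any $\fg$-module through $\pi$, writing $a\cdot y$, and we pull $\kappa$ back to $\fl$. Let $\fk=\ker\pi$.

\begin{prop}\label{kernel}
The module $\fk$ is the direct sum of the submodules $\fk^\pm=\fk\cap L_{-1}\sV(0)^\pm$, and $L_{-1}e^\delta\in\fk^+$.
\end{prop}

\begin{proof}
The subspace of $\sV(1)$ with zero momentum is $\fh$, on which $\pi$ is injective. If $b\in\fk$ has momentum $\beta\neq0$, then (\ref{skew}) gives $(h,\beta)b\in L_{-1}\sV(0)$ for all $h\in\fh$. Now Lemma~\ref{split} gives the decomposition. The real roots $\alpha=\alpha_3$ and $\beta=\delta-\alpha_3$ have inner product $-2$, and $e^\alpha,e^\beta\in\fl$ because $\pi$ is surjective. By (\ref{vo}),
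\begin{align}
e^\alpha\cdot e^\beta+e^\beta\cdot e^\alpha=\varepsilon(\alpha,\beta)L_{-1}e^\delta\,,\label{nonsplit}
\end{align}
and the left hand side lies in $\fk$.
\end{proof}

\begin{defi}
The \textbf{extended adjoint module} is $\fa=\fl/\fk^-$. The \textbf{module of constrained fields} is $\fc=\fk^+\oplus\bZ\subset\fa\oplus\bZ$.
\end{defi}

\begin{rmk}
Thus $\fa$ is an extension of $\fg$ by a sum $\fk^+$ of lowest weight modules, one of which is $\bR(\Lambda_2)$. By (\ref{nonsplit}) the extension does not split. In the notation of \cite{BKS2}, $\fa$ and $\fk^+$ take the places of $\widehat{\rm adj}{}^\ast$ and $\overline{L(\Lambda_2)}$. Summands other than $\bR(\Lambda_2)$ are allowed for there, and we will not need to know them.
\end{rmk}

On a Fock space of momentum $\beta\neq0$, the operator $L_{-1}$ is $\beta_{(-1)}$ plus terms that preserve the number of oscillators, so it is injective. We can therefore define an invariant pairing of $U(\fg)e^{-\delta}$ with $\fk$ by
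\begin{align}
\langle r,L_{-1}u\rangle=B(r,u)\,.
\end{align}
It vanishes on $\fk^-$. We also define homomorphisms
\begin{align}
T&:V\otimes\bV\to\fl\,, & T(v_+,v_-)&=\lambda\,,\\
\bPi&:\bV\otimes\bV\to\fc\,, & \bPi(\theta v,\theta w)&=-L_{-1}\theta\,\Pi(v,w)+{\rm pr}_{\bZ}(\theta v\otimes\theta w)\,.\label{bpi}
\end{align}
The map $T$ exists by Lemma~\ref{cyclic}, since $\lambda\in\fl$ is annihilated by $e_1^2$, by $f_1^2$, and by $e_i,f_i$ for $i\geq2$. It is surjective since the Dynkin diagram is connected. Evaluation on the generator shows that
\begin{align}
\theta T(w,\bar q)=-T(\theta\bar q,\theta w)\,.\label{thetaT}
\end{align}

\begin{lemma}\label{products}
Let $a,b\in\fl$.

{\rm(a)} We have $a_{(1)}V\subset\sW(-\frac34)^-$ and $a_{(1)}\bV\subset\sW(-\frac34)^+$. If $a\in\fk^-$, then $a_{(1)}\bV=0$.

{\rm(b)} If one of $x,y$ lies in $V$ and the other in $\bV$, then $\Omega(x,(a_{(1)}b)_{(-1)}y)=\kappa(a,b)\Omega(x,y)$.

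{\rm(c)} If $v,w$ are on section and $\bar q\in\bV$, then
\begin{align}
\Omega(v,(a_{(1)}b)_{(-1)}w)&=\langle\Pi(v,w),a\cdot b+b\cdot a\rangle\,,\label{c1}\\
T(w,\bar q)_{(1)}v&=0\,,\label{c2}\\
T(w,\bar q)\cdot v&=\Omega(v,\bar q)w-\tfrac12\Omega(w,\bar q)v\,.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
All the maps involved are $\fg$-equivariant, so we may use Lemmas~\ref{cyclic} and \ref{split}.

(a) The module $\fl\otimes V$ is generated by $\fh\otimes V$, which has negative degrees. Similarly $\fl\otimes\bV$ is generated in positive degrees. The module $\fk^-\otimes\bV$ is generated by $\fk^-\otimes v_-$, which has degrees at most $-\frac12$. Its image thus lies in both $\sW(-\frac34)^-$ and $\sW(-\frac34)^+$.

(b) We may take $x=v_\pm$ and $y=v_\mp$. Then only the zero momentum component of $a_{(1)}b\in\sV(0)$ contributes, and this is $B(e^0,a_{(1)}b)e^0$. The invariant form $B(e^0,a_{(1)}b)$ equals $\kappa(a,b)$ for $a\in\fh$, and hence for all $a$.

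(c) We first show that $\Omega(v,u_{(-1)}w)=B(\Pi(v,w),u)$ for $u\in\sV(0)$. Both sides vanish on $R(2\lambda)$, since the momentum $-2\lambda$ has norm $2$ and does not occur in $\sV(0)$. It remains to take $v\otimes w=v_+\otimes v'$ and $u=e^\delta$, and then both sides equal $1$. Now (\ref{c1}) follows from (\ref{skew}) and $L_1\Pi(v,w)=0$.

For the last two formulas we may take $w=v_+$, $\bar q=v_-$ and $v\in\{v_+,v'\}$. Then $T(w,\bar q)=\lambda$, and they read $\lambda_{(1)}v=0$, $\lambda\cdot v_+=\frac12v_+$ and $\lambda\cdot v'=-\frac12v'$.
\end{proof}

\section{From $\fa$ to $\sF$}\label{sec3}

\subsection{Normally ordered products}

For $x\in V\oplus\bV$ and $a\in\fl$, set
\begin{align}
C(x,a)=a_{(-1)}x-2L_{-1}(a\cdot x)\in\sW(\tfrac54)\,. \label{Cdef}
\end{align}
This is a homomorphism of $\fg$-modules, and $\theta C(x,a)=C(\theta x,\theta a)$. By (\ref{vir}) we have $L_1a_{(-1)}x=a\cdot x$. Since $L_1L_{-1}=\frac12$ on $V\oplus\bV$, it follows that
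\begin{align}
L_1C(x,a)=0\,.\label{quasi}
\end{align}
We write $\{a,b\}$ for the anticommutator of the operators $a_{(0)}$ and $b_{(0)}$.

\begin{prop}\label{key}
For $x,y\in V\oplus\bV$ and $a,b\in\fl$,
\begin{align}
\Omega\big(C(x,a),C(y,b)\big)=\Omega\big(x,\{a,b\}y\big)-\Omega\big(x,(a_{(1)}b)_{(-1)}y\big)+\Omega\big(b_{(1)}x,a_{(1)}y\big)\,. \label{star}
\end{align}
\end{prop}

\begin{proof}
By (\ref{quasi}), the second term of $C(y,b)$ does not contribute. Using (\ref{adjoint}), the left hand side becomes
\begin{align*}
\Omega(a_{(-1)}x,b_{(-1)}y)-2\,\Omega(a\cdot x,L_1b_{(-1)}y)=-\Omega(x,a_{(1)}b_{(-1)}y)+2\,\Omega(x,a_{(0)}b_{(0)}y)\,.
\end{align*}
Now insert (\ref{comm}) and use $-\Omega(x,b_{(-1)}a_{(1)}y)=\Omega(b_{(1)}x,a_{(1)}y)$.
\end{proof}

If $x,y\in V$, then the first and last terms in (\ref{star}) pair vectors of negative degree, by Lemma~\ref{products}(a), and they vanish. If one of $x,y$ lies in $V$ and the other in $\bV$, then Lemma~\ref{products}(b) gives
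\begin{align}
\Omega\big(C(x,a),C(y,b)\big)=\Omega\big(x,(\{a,b\}-\kappa(a,b))y\big)+\Omega\big(b_{(1)}x,a_{(1)}y\big)\,.\label{mixed}
\end{align}

\begin{defi}
Let $X$ be the span of all $C(v,a)$ with $v\in V$ and $a\in\fl$. The \textbf{field strength module} $\sF$ is the quotient of $X+\theta X$ by the radical of the restriction of $\Omega$ to this space.
\end{defi}

The action of $\fg$, the involution $\theta$ and the forms $\Omega$ and $\eta$ all descend to $\sF$. From now on $C$ takes values in $\sF$, unless otherwise stated.

\begin{prop}\label{descend}
We have $C(V,\fk^-)=0$. Thus $C$ induces a homomorphism $V\otimes\fa\to\sF$.
\end{prop}

\begin{proof}
Let $y\in V$ and $b\in\fk^-$. We must show that $\Omega(C(x,a),C(y,b))=0$ for all $x\in V\oplus\bV$ and $a\in\fl$. For $x\in\bV$ this follows from (\ref{mixed}), since $\pi(b)=0$ and $b_{(1)}x=0$. For $x\in V$ we may take $a\in\fh$, by Lemma~\ref{cyclic}, and then both arguments have negative degree.
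\end{proof}

\subsection{The master identity}

We extend $C$ to $V\otimes(\fa\oplus\bZ)$ by
\begin{align}
C(w,\zeta)=-\sum_kC\big(\bar x_k,T(w,\bar y_k)\big)\qquad\text{for}\quad\zeta=\sum_k\bar x_k\otimes\bar y_k\in\bZ\,.
\end{align}

\begin{prop}\label{premaster}
For all $w\in V$ and $\bar x,\bar y\in\bV$,
\begin{align}
C\big(w,\bPi(\bar x,\bar y)\big)=-C\big(\bar x,T(w,\bar y)\big)\,. \label{M}
\end{align}
\end{prop}

\begin{proof}
Both sides are homomorphisms on $V\otimes\big(\bR(2\lambda)\oplus\bR(\Lambda_2)\oplus\bZ\big)$, and they agree on the last summand by definition. For the other two, Lemma~\ref{cyclic} allows us to take $w=v_+$, $\bar y=v_-$ and $\bar x\in\{e^{-\lambda},e^{\lambda+\delta}\}$. Then $T(w,\bar y)=\lambda$. From (\ref{Cdef}) and $L_{-1}e^\beta=\beta_{(-1)}e^\beta$ we get
\begin{align*}
C(e^\beta,\lambda)=\big(\lambda-2(\lambda,\beta)\beta\big)_{(-1)}e^\beta\,.
\end{align*}
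For $\beta=-\lambda$ this vanishes, and so does $\bPi(v_-,v_-)$. For $\beta=\lambda+\delta$ it equals $-\delta_{(-1)}e^{\lambda+\delta}$. On the other hand, $\Pi(v',v_+)=-e^{-\delta}$, so $\bPi(e^{\lambda+\delta},v_-)=L_{-1}e^\delta$ by (\ref{bpi}). Finally,
\begin{equation*}
C(v_+,L_{-1}e^\delta)=(e^\delta)_{(-2)}e^\lambda=\delta_{(-1)}e^{\lambda+\delta}\,.\qedhere
\end{equation*}
\end{proof}

By Lemma~\ref{products}(a), the formula $D(\bar x,a)=a_{(1)}\bar x$ defines a homomorphism from $\bV\otimes\fa$ to $\sW(-\frac34)^+$, a direct sum of lowest weight modules. We can now collect the results.

\begin{theorem}\label{main}
The $\fg$-module $\sF$ is nonzero and integrable, with finite-dimensional weight spaces. It carries an invariant symplectic form $\Omega$ and a non-degenerate $K(\fg)$-invariant symmetric form $\eta=\Omega(-,\theta-)$, where $\theta^2=1$. The homomorphism $C:V\otimes(\fa\oplus\bZ)\to\sF$ is surjective. For all $v,w\in V$, $\bar q\in\bV$, $a,b\in\fa$ and $f\in\sF$,
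\begin{align}
\Omega\big(f,C(v,T(w,\bar q))\big)&=\eta\big(f,C(\theta\bar q,\bPi(\theta v,\theta w))\big)\,,\label{master}\\
\eta\big(C(v,a),C(w,b)\big)+\eta\big(D(\theta v,b),D(\theta w,a)\big)&=\eta\big(v,(\{\theta a,b\}-\kappa(\theta a,b))w\big)\,,\label{contraction}
\end{align}
where $\theta a$ stands for $\theta\pi(a)$. If $v,w$ are on section and $c,c'\in\fc$, then also
\begin{align}
C(v,T(w,\bar q))+C(w,T(v,\bar q))&=0\,,\label{nil}\\
\Omega\big(C(v,a),C(w,b)\big)&=-\langle\Pi(v,w),a\cdot b+b\cdot a\rangle\,,\label{omega}\\
\Omega\big(C(v,c),C(w,c')\big)&=0\,.\label{isotropy}
\end{align}
\end{theorem}

\begin{proof}
The module $\sF$ is a subquotient of $\sW(\frac54)$, and Lemma~\ref{forms} gives the properties of the forms. It is nonzero because $C(v_+,e^{\alpha_3})=e^{\lambda+\alpha_3}$ has $\eta$-norm $1$. Since $T$ is surjective, (\ref{M}) shows that the image of $\theta X$ lies in the span of $C(V,\fc)$. Hence $C$ is surjective.

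By (\ref{thetaT}) and (\ref{M}),
\begin{align*}
\theta C(v,T(w,\bar q))=-C(\theta v,T(\theta\bar q,\theta w))=C(\theta\bar q,\bPi(\theta v,\theta w))\,,
\end{align*}
which is (\ref{master}). It implies (\ref{nil}), since on section $v\otimes w+w\otimes v\in R(2\lambda)$. The identity (\ref{contraction}) is (\ref{mixed}) for the pair $C(v,a)$, $C(\theta w,\theta b)$, with $a$ and $b$ lifted to $\fl$ and with $\Omega(\theta x,y)=-\eta(x,y)$. The identity (\ref{omega}) follows from (\ref{star}) and (\ref{c1}). In (\ref{isotropy}) we may replace $v\otimes w$ by one of the two highest weight vectors of $\Sigma$. They have degree $-1$, whereas $c$ and $c'$ each have degree at least $1$, so the pairing vanishes.
\end{proof}

\begin{rmk}
In components, (\ref{master}) is the master identity (\ref{intromaster}). The map $D$ takes the place of the tensor in the second potential term of \cite{BKS2}. The same map $\Pi$, with the same normalisation, occurs in (\ref{master}) and (\ref{omega}). This is what makes the cancellations in the next section work.
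\end{rmk}

\section{The gauge invariance of the theory}\label{sec4}

The field equations and gauge transformations in this section are those of \cite{BKS1,BKS2}, up to signs and normalisations, and so is the strategy of the proof. We include the verification to show that no property of the tensor hierarchy algebra is needed.

Fix a finite-dimensional section $S$ with basis $v^m$. All fields are formal power series in corresponding coordinates $x^m$, so every sum below is finite at each order. Repeated indices are summed. The generalised metric is given by
\begin{align}
\Theta=e^{\phi}\,\theta\,e^{-\phi}\,,\qquad\cM(y,y')=\Omega(y,\Theta y')\,,
\end{align}
where $\phi\in\fg[[x]]$ has no constant term. The involution $\Theta$ acts on $\fl$, $V\oplus\bV$ and $\sF$, and satisfies the same identities as $\theta$. The currents $j_m\in\fg[[x]]$ are defined by $\partial_m\Theta=j_m\Theta$. They satisfy
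\begin{align}
\Theta j_m\Theta=-j_m\,,\qquad\partial_mj_n-\partial_nj_m=[j_m,j_n]\,.\label{MC}
\end{align}
The constrained fields are a choice of lifts $J_m\in\fa[[x]]$ of $j_m$, together with $\zeta_m\in\bZ[[x]]$. Set
\begin{align}
F=A+H\,,\qquad A=C(v^m,J_m)\,,\qquad H=C(v^m,\zeta_m)\,.
\end{align}
The \textbf{duality equation} is $\Theta F=F$. With $g^{mn}=\cM(v^m,v^n)$ and $\Pi^{mn}=\Pi(v^m,v^n)$, the \textbf{pseudo-Lagrangian} is
\begin{align}
\cL&=\tfrac12\cM(F,F)+\Omega(A,H)+2\langle\Pi^{mn},R_{mn}\rangle+U\,,\label{lagr}\\
R_{mn}&=\partial_{[m}J_{n]}-\tfrac12J_{[m}\cdot J_{n]}\,,\qquad U=\cM(j_mv^m,j_nv^n)-\tfrac12g^{mn}\kappa(j_m,j_n)\,.\nonumber
\end{align}
By (\ref{MC}), $R_{mn}$ takes values in $\fk^+$, so the third term is defined. The terms are arranged so that the square of the full field strength appears; compare \cite[Section~3.4]{BKS2}.

For a parameter $\xi\in\bV[[x]]$, set $\xi^m=\Omega(v^m,\xi)$, $\tau=T(v^n,\partial_n\xi)$ and $\tau_m=\partial_m\tau$. With $\widehat J_m=J_m+\zeta_m$, the generalised diffeomorphisms are
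\begin{align}
\delta_\xi\Theta&=\xi^n\partial_n\Theta+[\pi(\tau),\Theta]\,,\\
\delta_\xi\widehat J_m&=\xi^n\partial_n\widehat J_m+\partial_m\xi^n\widehat J_n+\tau\cdot\widehat J_m+\Delta\widehat J_m\,,\\
\Delta\widehat J_m&=\tau_m-\Theta\tau_m+\bPi(\Theta v^n,\partial_m\partial_n\xi)\,.\label{Delta}
\end{align}
The image of $\delta_\xi J_m$ in $\fg$ is the variation of $j_m$ induced by $\delta_\xi\Theta$, so these rules are consistent.

\begin{theorem}\label{gauge}
Under generalised diffeomorphisms, $F-\Theta F$ transforms homogeneously and $\cL$ transforms into a total derivative.
\end{theorem}

\begin{proof}
By (\ref{c3}) we have
\begin{align}
\tau\cdot v^m=\partial_p\xi^m\,v^p-\tfrac12\partial_p\xi^p\,v^m\,.\label{tauv}
\end{align}
All the tensors are $\fg$-invariant. Hence the homogeneous parts of the variations of $F$ and $\cL$ are $(\xi^p\partial_p+\tau+\frac12\partial_p\xi^p)F$ and $\partial_p(\xi^p\cL)$. We denote the remaining part of any variation by $\Delta$.

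Let $\chi_m$ be the component in $\fk^+$ of the last term of (\ref{Delta}), and set
\begin{align*}
G=C(\Theta v^m,\tau_m)\,,\qquad N=C(v^m,\chi_m)\,.
\end{align*}
We have $C(v^m,\tau_m)=0$ by (\ref{nil}), and $C(v^m,\bPi(\Theta v^n,\partial_m\partial_n\xi))=-G$ by (\ref{M}). Therefore
\begin{align}
\Delta A=-\Theta G+N\,,\qquad\Delta H=-G-N\,,\qquad\Delta F=-G-\Theta G\,.
\end{align}
Thus $\Theta\Delta F=\Delta F$, which proves the first statement.

By (\ref{isotropy}) we have $\Omega(H,G)=\Omega(H,N)=0$, so
\begin{align}
\Delta\big(\tfrac12\cM(F,F)\big)&=-\Omega(A,G)-\Omega(A,\Theta G)-\Omega(H,\Theta G)\,,\label{v1}\\
\Delta\,\Omega(A,H)&=\Omega(H,\Theta G)-\Omega(A,G)-\Omega(A,N)\,.\label{v2}
\end{align}
Write $\Delta J_m=\tau_m+\rho_m$, where $\rho_m=-\Theta\tau_m+\chi_m$. With antisymmetrisation in $m,n$ understood,
\begin{align*}
\Delta R_{mn}&=\tau_m\cdot J_n+\partial_m\Delta J_n-\tfrac12\Delta J_m\cdot J_n-\tfrac12J_m\cdot\Delta J_n\\
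&=\tfrac12(\tau_m\cdot J_n+J_n\cdot\tau_m)-\tfrac12(\rho_m\cdot J_n+J_n\cdot\rho_m)+(\partial_m\rho_n-J_m\cdot\rho_n)\,.
\end{align*}
In the last bracket $\rho_n$ can be replaced by $\chi_n$, because $\partial_m\Theta=j_m\Theta$ and $\partial_{[m}\tau_{n]}=0$. We now pair with $2\Pi^{mn}$ and apply (\ref{omega}) to each bracket. This gives
\begin{align}
2\langle\Pi^{mn},\Delta R_{mn}\rangle&=\Omega(\Delta A,A)+2\,\Omega(A,N)+2\,\partial_m\langle\Pi^{mn},\chi_n\rangle\nonumber\\
&=\Omega(A,\Theta G)+\Omega(A,N)+2\,\partial_m\langle\Pi^{mn},\chi_n\rangle\,.\label{v3}
\end{align}
The sum of (\ref{v1}), (\ref{v2}) and (\ref{v3}) is $-2\,\Omega(A,G)$, up to a total derivative. By (\ref{mixed}) and (\ref{c2}),
\begin{align*}
\Omega(A,G)=\cM(v^n,\tau_nj_mv^m)+\cM(j_mv^n,\tau_nv^m)-g^{mn}\kappa(\tau_n,j_m)\,.
\end{align*}
The $\cM$-adjoint of $\tau_n$ is $-\Theta\tau_n\Theta$, so we also have
\begin{align*}
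\Delta U=2\,\cM(\tau_nv^n,j_mv^m)+2\,\cM(v^n,\tau_nj_mv^m)-2g^{mn}\kappa(\tau_n,j_m)\,.
\end{align*}
Set $\sigma_n=\partial_n\partial_p\xi^p$. Using the derivative of (\ref{tauv}) and $\cM(j_pv^m,v^n)=-\partial_pg^{mn}$, we find
\begin{align*}
\Delta U-2\,\Omega(A,G)&=2\,\cM(\tau_nv^n,j_mv^m)-2\,\cM(j_mv^n,\tau_nv^m)\\
&=2\,\partial_n\partial_p\xi^m\,\partial_mg^{np}-2\sigma_n\partial_mg^{mn}
=2\,\partial_m\big(g^{np}\partial_n\partial_p\xi^m-g^{mn}\sigma_n\big)\,.
\end{align*}
Hence $\Delta\cL$ is a total derivative.
\end{proof}

\section{Structure of $\sF$ for $E_{11}$}\label{sec5}

Now let $\fg=E_{11}$, with nodes $1,\ldots,10$ on a line and node $11$ attached to node $8$. The \textbf{level} of a weight $\beta$ is $\ell=(\beta,\Lambda_{11})$, and subscripts on modules will denote levels. Thus $\fg_0=\mathfrak{gl}(11)$, and $\fg_{>0}$ is generated by $\fg_1$. The top component $S=V_{-3/2}$ of $V$ is the eleven-dimensional section. As $\mathfrak{sl}(11)$-modules, $\fg_1=\wedge^3S$ and $\fg_2=\wedge^6S$.

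The vector $\Lambda_{11}$ has norm $-\frac{11}2$ and lies in the same half of the light cone as $\Lambda_3$. A momentum of level $\ell$ projects to the class $p\in\{0,\ldots,10\}$ of $A_{10}$-weights given by $2p\equiv6\ell\pmod{11}$. Its norm is therefore at least $\frac1{11}\big(p(11-p)-2\ell^2\big)$. This bound equals
\begin{align}
\tfrac52,\ 2,\ \tfrac12,\ 2\qquad\text{for}\qquad|\ell|=\tfrac12,\ 1,\ \tfrac32,\ 2\,. \label{norms}
\end{align}
It follows that $\fk^+$, and hence $\fc$, lies in levels at least $3$. It also follows that $\sW(-\frac34)^+$ lies in levels greater than $\frac32$.

\subsection{The eleven-dimensional section}

\begin{prop}\label{low}
As $\mathfrak{sl}(11)$-modules,
\begin{align*}
\sF_{-3/2}=\wedge^2S\otimes S^\ast\,,\qquad\sF_{-1/2}=\wedge^4S\,,\qquad\sF_{1/2}=\wedge^7S\,.
\end{align*}
These spaces are spanned by $C(S,\fa_0)$, $C(S,\fa_1)$ and $C(S,\fa_2)$, respectively.
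\end{prop}

\begin{proof}
We work in $\sW(\frac54)$. If $\alpha$ is a real root orthogonal to $\lambda$, then $C(v_+,e^\alpha)=e^{\lambda+\alpha}$. There are such roots at levels $0$, $1$ and $2$. By (\ref{norms}), the levels $\mp\frac12$ of $\sW(\frac54)$ are spanned by the $e^\beta$ of minimal norm. They are the irreducible modules $\wedge^4S$ and $\wedge^7S$, and $\Omega$ pairs them perfectly. This proves the statements about these two levels.

At level $-\frac32$, the momenta in $\sW(\frac54)$ form the orbits of $\lambda$ and $\lambda+\alpha_2$ under the Weyl group of $\mathfrak{sl}(11)$. The kernel of $L_1$ at momentum $\lambda$ consists of the vectors $h_{(-1)}v_+=C(v_+,h)$ with $(h,\lambda)=0$. Hence $C(S,\fl_0)$ spans the kernel of $L_1$ at this level, which by (\ref{quasi}) is all of $(X+\theta X)_{-3/2}$. This space has the character of $\wedge^2S\otimes S^\ast$. The form $\eta$ is non-degenerate on it, since $(\lambda,\lambda)\neq0$.
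\end{proof}

Thus $C$ is a nonzero multiple of the exterior product on $S\otimes\fa_1$ and on $S\otimes\fa_2$. The map $\theta:\sF_{-1/2}\to\sF_{1/2}$ commutes with $\mathfrak{so}(1,10)$, so it is a multiple of the Hodge star. The three components in Proposition~\ref{low} are the anholonomy coefficients, the four-form and the seven-form of supergravity. The next proposition deals with all higher components.

\begin{prop}\label{stuck}
The span of $C(S,\fc)$ is $\sF_{\geq3/2}$.
\end{prop}

\begin{proof}
Call this span $W$. It lies in levels at least $\frac32$ and is stable under $\fg_{\geq0}$. By the Poincar\'e--Birkhoff--Witt theorem, a module $E$ generated by $E_{\leq k}$ satisfies $E_{\ell+1}=\fg_1E_\ell$ for $\ell\geq k$. In particular $\fl_{\geq0}=U(\fg_{>0})\fl_0$. The span of $T(S,\bV)$ is stable under $\fg_{\geq0}$ and contains $\lambda$, which generates $\fl_0=\mathfrak{gl}(11)$ under $\fg_0$. So this span is $\fl_{\geq0}$, and (\ref{M}) gives
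\begin{align}
C(\bV,\fl_{\geq0})\subset W\,.\label{inW}
\end{align}
By Proposition~\ref{low} it follows that $\sF_{3/2}=\theta\sF_{-3/2}\subset W$.

Suppose that $\sF_\ell\subset W$ for some $\ell\geq\frac32$. Since $X$ is generated in negative levels, $X_{\ell+1}=\fg_1X_\ell$. Since $\bV\otimes\fl=U(\fg_{>0})(\theta S\otimes\fl)$, the space $(\theta X)_{\ell+1}$ is spanned by $\fg_1(\theta X)_\ell$ and $C(\theta S,\fl_{\ell-1/2})$. Together with (\ref{inW}), this gives $\sF_{\ell+1}\subset W$.
\end{proof}

\begin{cor}\label{sugra}
On the eleven-dimensional section, let $\phi$ take values in $\fg_{\geq0}$ and set $\widetilde F=e^{-\phi}F$. Then the components $\widetilde F_\ell$ with $\ell\leq\frac12$ do not depend on the constrained fields. The constrained fields can be chosen so that $\Theta F=F$ if and only if $\widetilde F_{1/2}=\theta\widetilde F_{-1/2}$.
\end{cor}

\begin{proof}
The duality equation says that $\widetilde F_\ell=\theta\widetilde F_{-\ell}$ for all $\ell>0$. The operator $e^{-\phi}$ preserves $\sF_{\geq3/2}[[x]]$. By Proposition~\ref{stuck}, changes of the constrained fields therefore shift $\widetilde F$ by exactly the elements of this space.
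\end{proof}

\subsection{Uniqueness}

We finally compare $\sF$ with any other candidate. Let $\fa'$ be a weight module generated by $\fa'_0$, with a surjection onto $\fg$ whose kernel lies in levels at least $2$. Let $\sF'$ be a weight module with an invariant skew form $\Omega'$ and a homomorphism $C':V\otimes\fa'\to\sF'$. Let $\theta'$ be an involution of $\sF'$ that reverses the sign of $\Omega'$ and satisfies $\theta'x=\theta(x)\theta'$ for $x\in\fg$. Set $\eta'=\Omega'(-,\theta'-)$.

\begin{theorem}\label{unique}
Suppose that
\begin{enumerate}
\item[{\rm(a)}] there are linear bijections $\psi:\sF_{\pm1/2}\to\sF'_{\pm1/2}$ with $C'=\psi C$ on $S\otimes\fg_1$, which respect the skew forms, the involutions, the action of $\fg_0$, and the action of $\fg_{\pm1}$ between these two levels;
\item[{\rm(b)}] $\eta'\big(C'(v_+,a),C'(v_+,b)\big)=\eta\big(v_+,(\{\theta a,b\}-\kappa(\theta a,b))v_+\big)$ for all $a,b\in\fg_{\leq0}$.
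\end{enumerate}
Then the quotient of ${\rm im}\,C'+\theta'({\rm im}\,C')$ by the radical of $\Omega'$ is isomorphic to $\sF$ as a $\fg$-module with symplectic form and involution.
\end{theorem}

\begin{proof}
The first step passes from a local part to the whole, as in \cite{Kac68}. The algebra $U(\fg)$ is generated by $\fg_0$ and $\fg_{\pm1}$. In a monomial, the factors from $\fg_0$ can be moved to the right. Adjacent factors from $\fg_1$ and $\fg_{-1}$ can be interchanged, at the cost of monomials with fewer such factors. An element of $U(\fg)$ that takes one of the levels $\pm\frac12$ to one of these levels can therefore be written so that no intermediate step leaves them. Hence $\psi$ intertwines all such elements.

Let $\fb\subset\fa\oplus\fa'$ be generated by the diagonal copy of $\fg_0$, and regard $C$ and $C'$ as maps on $E=V\otimes\fb$. We have
\begin{align*}
E=U(\fg_{<0})(S\otimes\fb)\,,\qquad S\otimes\fb_{\geq1}=U(\fg_{>0})(S\otimes\fb_1)\,,\qquad \fb_{\leq1}=\fg_{\leq1}\,.
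\end{align*}
So $E_{\pm1/2}\subset U(\fg)(S\otimes\fg_1)$, and $C'=\psi C$ on $E_{\pm1/2}$.

Consider the forms $\omega=\Omega(C,C)-\Omega'(C',C')$ and $\gamma=\eta(C,C)-\eta'(C',C')$ on $E$. They pair opposite and equal levels, respectively. Their radicals are submodules, so they contain the submodule $E^\circ$ generated by $E_{\pm1/2}$. The quotient $E/E^\circ$ vanishes at levels $\pm\frac12$ and is generated by $V\otimes\fb_0$. It is therefore concentrated in levels at most $-\frac32$. This gives $\omega=0$.

By Lemma~\ref{cyclic}, $\gamma$ is determined by the values $\gamma(v_+\otimes a,v_+\otimes b)$. If $a$ or $b$ has positive level, then one of the arguments lies in $E^\circ$. Otherwise $D(v_-,a)$ and $D(v_-,b)$ have level at most $\frac32$ and vanish, and the value is zero by (\ref{contraction}) and (b). Thus $\gamma=0$.

The maps $(s,t)\mapsto Cs+\theta Ct$ and $(s,t)\mapsto C's+\theta'C't$ therefore induce the same skew form on $E\oplus E$. They are equivariant when the action on the second summand is twisted by $\theta$. Both modules in the statement are the quotient of $E\oplus E$ by the radical of this form, and both involutions come from the exchange of the summands.
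\end{proof}

\begin{rmk}
For $\sF'=\cT_{-1}$, condition (a) says that the two middle components are the four-form and its dual seven-form, as in \cite{BKPPS}, with matching normalisation and orientation. Condition (b) is a special case of the identity (\ref{contraction}) behind the invariance of the pseudo-Lagrangian. So $\cT_{-1}$ can satisfy these requirements only by giving the module constructed here.
\end{rmk}

\section{Conclusions}\label{sec6}

We have constructed the form $\eta$ and proved the master identity for a field strength module of $E_{11}$, and of every very extension of type $A$, $D$ or $E$. The duality equation and the pseudo-Lagrangian of \cite{BKS1,BKS2} are thereby defined and gauge invariant without further assumptions. The other cases include the algebras $A_{d-3}^{+++}$ and $D_{24}^{+++}$ proposed for gravity in $d$ dimensions and for the bosonic string.

Is $\sF$ irreducible for $E_{11}$? By Proposition~\ref{low}, it has one irreducible subquotient containing the four-form and the seven-form. Any other one misses the levels $\pm\frac12$ and is thus a highest or lowest weight module. We have neither found nor excluded such subquotients, and we do not know whether $\sF$ is isomorphic to $\cT_{-1}$.

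Does the construction extend to fermions? The supersymmetric theory of \cite{BKS1} needs further $K(E_{11})$-invariant tensors relating field strengths to spinor bilinears, which were found there at low levels. We have not considered these, nor the closure of the gauge transformations and the ancillary transformations that it involves. Both can now be studied through explicit vertex operators.

\end{document}
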